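\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\check{K}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Image}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Scattering matrices and differential $K$-theory]
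{Scattering matrices and the Hilbert bundle model of differential $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gorokhovsky and Lott that
superconnections on Hilbert bundles describe the differential $K$-theory of a
compact manifold. To a superconnection we attach a finite dimensional
scattering matrix. Two superconnections with the same scattering matrix cancel
each other, by an explicit finite rank coupling. This gives one formula for the
comparison isomorphism, valid in both even and odd degree.
\end{abstract}

\maketitle

\section{Introduction}

The standard differential $K$-groups $\cK^*_{stan}(M)$ of a compact manifold
$M$ are built from finite dimensional data: vector bundles with connection in
even degree, and unitary matrices in odd degree \cite{FL,TWZ}. Gorokhovsky and
Lott \cite{GL} introduced groups $\cK^*(M)$ that are built instead from
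superconnections on Hilbert bundles. The purpose of this paper is to give a
simpler proof of their main result \cite[Theorem 1]{GL}, which we state as
follows.

\begin{theorem} \label{main}
For compact $M$ and $* \in \{0,1\}$, there is a natural isomorphism
$q : \cK^*(M) \to \cK^*_{stan}(M)$. It commutes with the curvature maps and
with the action of differential forms. In even degree, its inverse is given by
regarding a connection as a superconnection.
\end{theorem}

In even degree, the proof in \cite{GL} perturbs the degree zero term of a
superconnection until its kernels form a vector bundle, and then splits off
that bundle. Three calculations with eta forms show that the outcome is
independent of choices, respects the relations and is correct on finite
dimensional cocycles. The odd case is outlined in \cite[Section 6]{GL} as a
sequence of claims. It goes through a suspension map and a pushforward, and the
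pushforward depends on an adiabatic limit argument.

We proceed differently. Given a family $D$ of self-adjoint operators, choose a
map $s$ from a trivial vector bundle to the Hilbert bundle so that $s^*$ is
injective on $\Ker(D)$. Then
\begin{equation} \label{scat}
S = 1 - 2i\, s^* (D + i s s^*)^{-1} s
\end{equation}
is a smooth unitary matrix-valued function on $M$. The main observation,
Lemma \ref{coupling}, is that if $(D,s)$ and $(D',s')$ give the same $S$ then
\[
\begin{pmatrix} D & s s'^* \\ s' s^* & -D' \end{pmatrix}
\]
is invertible. Its proof is a few lines of linear algebra. Each $S$ comes from
an explicit model, which is a finite dimensional bundle in even degree and the
operator $-i\, d/d\tau$ on a circle in odd degree. Hence every cocycle equals a
model plus an eta form, and this equation defines $q$. That $q$ is well defined
follows from the homotopy formula in $\cK^*_{stan}$.

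The argument needs no spectral projections and no additivity or variation
formulas for eta forms. In odd degree it needs no suspension, pushforward or
adiabatic limit. From \cite{GL} we quote only definitions. The facts that we
quote about the standard groups are listed in Subsection \ref{standard}.

Several ingredients are old. Equation \eqref{scat} is the
Mahaux-Weidenm\"uller formula of scattering theory \cite{CZ,MW}. Geometrically
it is a symplectic reduction of the graph of $D$, a construction used in odd
$K$-theory by Nicolaescu \cite{N} and Cibotaru \cite{C}. Cibotaru also applies
it to the circle family, whose index was found in \cite{KM}. In even degree,
$S$ encodes the stabilized kernel bundle of \cite{AS}. Tamings, opposite
cocycles and the use of the homotopy formula follow Bunke and Schick \cite{BS}.
The interpolation between two choices of $s$, and the left inverse of $q$ in
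even degree, are as in \cite{GL}. Invertible perturbations of self-adjoint
families are usually obtained from the Melrose-Piazza theorem on spectral
sections \cite{MP}; see also \cite{I}. Here the explicit coupling, which we
have not seen elsewhere, takes the place of that theorem.

Section \ref{defs} contains the definitions and Section \ref{scattering} treats
scattering matrices. In Section \ref{comparison} we construct $q$ and prove
Theorem \ref{main} in even degree. Section \ref{odd} completes the odd case.
The appendix proves the analytic facts that are needed for the definition of
$\cK^*(M)$ to make sense.

\section{Differential $K$-groups} \label{defs}

Subsection \ref{hilbert} recalls the groups of \cite{GL} and Subsection
\ref{standard} recalls the standard groups. In Subsection \ref{tamings} we draw
two consequences from the relations. Manifolds are compact and may have
corners. Differential forms are complex-valued; see Remark \ref{real}. We treat
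the two degrees together. Statements about gradings refer to degree $0$ and are
to be ignored in degree $1$.

\subsection{The Hilbert bundle model} \label{hilbert}

Let $H$ be a $\Z_2$-graded Hilbert space, possibly finite dimensional. Let
$D_0$ be an odd self-adjoint operator with $\Tr e^{-tD_0^2} < \infty$ for all
$t>0$. Put $H^k = \Dom(D_0^k)$ and $H^{-k} = (H^k)^*$ for integers $k \ge 0$,
and put $H^\infty = \bigcap_k H^k$. The Fr\'echet space $op^k$ consists of the
operators on $H^\infty$ that extend to bounded maps $H^l \to H^{l-k}$ for every
$l \in \Z$. Let $\cP$ be the set of odd self-adjoint $P \in op^1$ with
$|P|^{-1} \in op^{-1}$, where $|P|$ is redefined to be $1$ on $\Ker(P)$.

Fix $\kappa \ge 0$. A Hilbert bundle $\cH$ with fiber $H$ has transition
functions $g$ whose values are even unitary elements of $op^0$. They are
required to be smooth in the following sense: $g^{\pm 1}$ preserves smooth
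$H^k$-valued maps, conjugation by $g^{\pm 1}$ preserves smooth $op^k$-valued
maps, and $g^{-1} \circ d \circ g - d$ is a smooth $op^\kappa$-valued $1$-form.
This holds if $g$ is smooth as a map to $op^0$.

A superconnection $\A = \sum_{i \ge 0} \A_{[i]}$ on $\cH$ consists of a smooth
family $\A_{[0]}$ in $\cP \subset op^1$, a connection $\A_{[1]}$ with
$op^\kappa$-valued connection forms, and smooth $i$-forms $\A_{[i]}$,
$i \ge 2$, with values in some $op^{k_i}$. Its total parity is odd. We write
$D = \A_{[0]}$ and $\A_u = \sum_i u^{1-i} \A_{[i]}$.

In degree $1$ we follow Quillen \cite{Q}. Inside traces and exponentials, $\A$
stands for $\sigma \A_{[0]} + \A_{[1]} + \sigma \A_{[2]} + \ldots$, where
$\sigma$ is an odd variable with $\sigma^2 = 1$, and $\Str(X + Y\sigma)$ means
$\Tr(Y)$. In either degree, put
\begin{align*}
\Ch(\A) &= \Str e^{-\A^2}, \\
\eta(\A,\A') &= \int_0^1 \Str \left( \frac{d\A(t)}{dt} e^{-\A(t)^2} \right) dt,
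\qquad \A(t) = (1-t)\A + t\A', \\
\eta(\A,\infty) &= \int_1^\infty
\Str \left( \frac{d\A_u}{du} e^{-\A_u^2} \right) du.
\end{align*}
The second line assumes that $D - D'$ is a smooth family in $op^0$, and the
third that $D$ is invertible. In terms of the superconnection
$\B = dt \wedge \partial_t + \A(t)$ over $[0,1] \times M$, the second line says
that
\begin{equation} \label{cylinder}
\eta(\A,\A') = - \int_0^1 \Ch(\B).
\end{equation}
The next proposition is proved in the appendix.

\begin{proposition} \label{basic}
\begin{enumerate}
\item Any $P \in \cP$ has domain $H^1$, compact resolvent and kernel in
$H^\infty$. If $T \in op^0$ is odd and self-adjoint then $P + T \in \cP$.
\item The three forms above are smooth, $\Ch(\A)$ is closed, and
\[
d\eta(\A,\A') = \Ch(\A) - \Ch(\A'), \qquad d\eta(\A,\infty) = \Ch(\A).
\]
\end{enumerate}
\end{proposition}

\begin{definition} \label{group}
The abelian group $\cK^*(M)$ has a generator for each isomorphism class of
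triples $[\cH,\A,\omega]$, where $\omega \in \Omega^{*-1}(M)/\Image(d)$ and
form degrees are read modulo $2$. The relations are
\begin{enumerate}[(R1)]
\item $[\cH,\A,\omega] + [\cH',\A',\omega'] =
[\cH \oplus \cH', \A \oplus \A', \omega + \omega']$.
\item $[\cH,\A,\omega] = [0,0,\omega + \eta(\A,\infty)]$ if $D$ is invertible.
\item $[\cH,\A,\omega] = [\cH,\A',\omega + \eta(\A,\A')]$ if $D - D'$ is a
smooth family in $op^0$.
\end{enumerate}
\end{definition}

We write $\cl{\A} = [\cH,\A,0]$ and $a(\omega) = [0,0,\omega]$. The curvature
of $[\cH,\A,\omega] = \cl{\A} + a(\omega)$ is $\Ch(\A) + d\omega$.

\subsection{The standard groups} \label{standard}

The group $\cK^0_{stan}(M)$ is generated by the triples $[E,\nabla,\omega]$ in
which $E$ has finite rank and $\nabla$ is a connection. Its relations are (R1),
(R3) and the vanishing of $[E,\nabla,0]$ when the even and odd parts of
$(E,\nabla)$ coincide. For $\cK^1_{stan}(M)$ we refer to \cite[Section 9]{FL}
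and \cite{TWZ}. We use the following properties from \cite{FL,TWZ}.
\begin{enumerate}[(S1)]
\item There is a natural exact sequence
\[
\Omega^{*-1}(M)/\Image(d) \stackrel{a}{\longrightarrow} \cK^*_{stan}(M)
\stackrel{I}{\longrightarrow} K^*(M) \longrightarrow 0
\]
and a natural curvature map $R : \cK^*_{stan}(M) \to \Omega^*(M)$ with
$R \circ a = d$. In even degree, $I[E,\nabla,\omega] = [E^+] - [E^-]$ and
$R[E,\nabla,\omega] = \Ch(\nabla) + d\omega$.
\item A smooth map $S : M \to U(N)$ has a class $[S] \in \cK^1_{stan}(M)$,
natural in $M$ and additive under block sums, with $[1] = 0$. Its image under
$I$ is the stable homotopy class of $S$. Its curvature is
\begin{equation} \label{oddch}
\Ch(S) = \frac{i}{2\sqrt{\pi}} \int_0^1
\tr \left( \theta\, e^{t(1-t)\theta^2} \right) dt, \qquad \theta = S^{-1} dS.
\end{equation}
\item In odd degree, $\Ker(a)$ is generated by the forms
$\sqrt{\pi} \tr e^{-\nabla^2}$, where $\nabla$ is a Hermitian connection on a
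vector bundle over $M$.
\end{enumerate}
The constants reflect the absence of factors of $2\pi i$ in $\Ch(\A)$. To pass
from the odd degree conventions of \cite{TWZ} to ours, multiply forms of
degrees $2k$ and $2k+1$ by $-\sqrt{\pi}\,(-2\pi i)^k$.

If $z \in \cK^*_{stan}([0,1] \times M)$ restricts to $z_0$ and $z_1$ at the two
ends then we have the homotopy formula
\begin{equation} \label{homotopy}
z_1 - z_0 = a \left( \int_0^1 R(z) \right).
\end{equation}
Indeed, by (S1), $z$ is the pullback of $z_0$ plus some $a(\beta)$, and for
$a(\beta)$ the formula is Stokes' theorem.

\subsection{Tamings} \label{tamings}

A \emph{taming} of $\A$ is a smooth family $T$ of odd self-adjoint elements of
$op^0$ such that $D + T$ is invertible. Put
$\eta_T(\A) = \eta(\A,\A+T) + \eta(\A+T,\infty)$. By (R3), (R2) and Proposition
\ref{basic},
\begin{equation} \label{tamed}
\cl{\A} = a(\eta_T(\A)), \qquad d\eta_T(\A) = \Ch(\A).
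\end{equation}
The form $\eta_T(\A)$ is natural under pullback and additive under direct sums.

The \emph{opposite} of $\A$ is
$\overline{\A} = \sum_i (-1)^{i+1} \A_{[i]}$, acting on $\cH$ with the grading
reversed. In degree $0$, this conjugates $\A$ by the grading operator and
negates $\Str$. In degree $1$, it replaces $\sigma$ by $-\sigma$. In both cases
it negates all Chern and eta forms.

\begin{lemma} \label{opposite}
$\cl{\overline{\A}} = -\cl{\A}$.
\end{lemma}
\begin{proof}
The operator
$T = \left( \begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix} \right)$
anticommutes with $D \oplus (-D)$, so it tames $\A \oplus \overline{\A}$. The
map $(v,w) \mapsto (w,-v)$ identifies $(\A \oplus \overline{\A}, T)$ with its
opposite $(\overline{\A} \oplus \A, -T)$. Hence
$\eta_T(\A \oplus \overline{\A}) = 0$, and \eqref{tamed} applies.
\end{proof}

\section{Scattering matrices} \label{scattering}

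In Subsection \ref{probes} we attach a unitary matrix to a superconnection. In
Subsection \ref{couplings} we show that superconnections with the same matrix
cancel.

\subsection{Probes} \label{probes}

Let $W$ be a finite dimensional graded Hermitian vector space, with grading
operator $\epsilon$. We also write $W$ for the trivial bundle $M \times W$.

\begin{definition}
A \emph{probe} for $\A$ is an even bundle map $s : W \to \cH$ that sends
constant sections to smooth sections of $\cH^\infty$, such that $s^*$ is
injective on $\Ker(D)$ at each point of $M$. A smooth map $S : M \to U(W)$ is
\emph{admissible} if $(\epsilon S)^2 = 1$. In degree $1$, every smooth map to
$U(W)$ is admissible.
\end{definition}

\begin{lemma} \label{smatrix}
Every superconnection has a probe. Given a probe $s$, there is a unique
$S : M \to \operatorname{End}(W)$ such that at each point of $M$, for
$v \in \cH^1$ and $x \in W$,
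\begin{equation} \label{relation}
Dv = sx \quad \Longrightarrow \quad S(x + i s^* v) = x - i s^* v.
\end{equation}
It is given by \eqref{scat} and is admissible.
\end{lemma}
\begin{proof}
For any $s$, the operator $D + iss^* : \cH^1 \to \cH$ is a compact perturbation
of $D + i$, so it is Fredholm of index zero. The imaginary part of its
quadratic form is $|s^*v|^2$, so its kernel is $\Ker(D) \cap \Ker(s^*)$. Thus
the probe condition at $m \in M$ is equivalent to the invertibility of
$D + iss^*$, which is open in $m$. We can satisfy it at a given $m$ by
extending a homogeneous basis of $\Ker(D_m)$ to smooth sections of
$\cH^\infty$. It persists when more sections are added. By compactness, a probe
exists.

Given $\xi \in W$, the equations $Dv = sx$ and $x + is^*v = \xi$ have the
unique solution $v = (D + iss^*)^{-1} s\xi$, $x = \xi - is^*v$. Hence
\eqref{relation} is equivalent to \eqref{scat}, which shows that $S$ is smooth.
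Since $\langle x, s^*v \rangle = \langle Dv, v \rangle$ is real, the vectors
$x \pm is^*v$ have the same length, so $S$ is unitary. In degree $0$, let
$\gamma$ be the grading operator of $\cH$. Applying \eqref{relation} to
$(\gamma v, -\epsilon x)$ gives $S \epsilon S \xi = \epsilon \xi$.
\end{proof}

We call $S$ the \emph{scattering matrix} of the probe. It is compatible with
pullbacks and direct sums.

\subsection{Coupling two superconnections} \label{couplings}

\begin{lemma} \label{coupling}
Let $s : W \to \cH$ and $s' : W \to \cH'$ be probes for $\A$ and $\A'$, with
scattering matrices $S$ and $S'$. If $S + S'$ is invertible, in particular if
$S = S'$, then
\[
T = \begin{pmatrix} 0 & s s'^* \\ s' s^* & 0 \end{pmatrix}
\]
is a taming of $\A \oplus \overline{\A'}$.
\end{lemma}
\begin{proof}
The family $T$ is smooth in $op^0$ and self-adjoint. It is odd because the
grading of $\cH'$ has been reversed. By Proposition \ref{basic}(1), it is
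enough to show that $(D \oplus (-D')) + T$ is injective. Let $(v,v')$ lie in
its kernel and put $y = s^*v$, $y' = s'^*v'$. Then $Dv = -sy'$ and
$D'v' = s'y$. From \eqref{relation},
\[
S(y + iy') = -(y - iy'), \qquad S'(y + iy') = y - iy'.
\]
Adding these equations gives $y + iy' = 0$, and then $y - iy' = 0$. So
$y = y' = 0$. Now $v \in \Ker(D) \cap \Ker(s^*) = 0$, and likewise $v' = 0$.
\end{proof}

\section{Comparison with the standard groups} \label{comparison}

Subsection \ref{models} provides a model superconnection for each scattering
matrix. In Subsection \ref{themap} we use the models to define $q$, in both
degrees, and show that it is onto. Subsection \ref{evenproof} finishes the even
case.

\subsection{Models} \label{models}

\begin{proposition} \label{model}
To each admissible $S : M \to U(W)$ one can assign a superconnection $\M(S)$ on
a Hilbert bundle $\cH_S$, a probe $j : W \to \cH_S$ and a class
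$c(S) \in \cK^*_{stan}(M)$, compatibly with pullbacks and direct sums, so that
\begin{enumerate}[(a)]
\item The scattering matrix of $j$ is $S$.
\item $R(c(S)) = \Ch(\M(S))$.
\item Every element of $K^*(M)$ has the form $I(c(S))$.
\item $\M(1)_{[0]}$ is invertible, $\eta(\M(1),\infty) = 0$ and $c(1) = 0$.
\end{enumerate}
\end{proposition}

The odd case is proved in Section \ref{odd}.

\begin{proof}[Proof in even degree]
The operator $p = \frac12 (1 - \epsilon S)$ is the orthogonal projection onto a
subbundle $V \subset W$. We have $S = -\epsilon$ on $V$ and $S = \epsilon$ on
$V^\perp$. Let $\cH_S$ have even part $V$ and odd part $W^-$, with the
connection $\nabla = (p \circ d) \oplus d$. Writing $x_\pm$ for the components
of $x \in W$ in $W^\pm$, put
\begin{gather*}
D_S(\xi,w) = (-ipw,\, i\xi_-), \qquad jx = (px_+,\, x_-), \\
\M(S) = D_S + \nabla, \qquad c(S) = [\cH_S, \nabla, \eta(\M(S),\nabla)].
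\end{gather*}
Then $j^*(\xi,w) = \xi_+ + w$, so $\Ker(D_S) \cap \Ker(j^*) = 0$. For
$v = (\xi,w)$, the equation $D_S v = jx$ says that $x_- = i\xi_-$ and that
$\nu = x_+ + iw$ lies in $V^\perp$. In this case
\[
x + ij^*v = i\xi + \nu, \qquad
x - ij^*v = -i\epsilon\xi + \epsilon\nu = S(i\xi + \nu).
\]
This proves (a). Part (b) follows from Proposition \ref{basic}(2). Part (c)
holds because $I(c(S)) = [V] - [W^-]$, and any subbundle $V$ of any $W$ occurs,
for $S = \epsilon(1 - 2p)$. If $S = 1$ then $V = W^-$ and $D_S^2 = 1$. All of
the data are then pulled back from a point, so the eta forms, being of odd
degree, vanish. This proves (d).
\end{proof}

\subsection{The map $q$} \label{themap}

Let $s$ be a probe for $\A$, with scattering matrix $S$. Lemma \ref{coupling},
applied to $s$ and $j$, gives a taming $T$ of $\A \oplus \overline{\M(S)}$. Put
$\zeta(\A,s) = \eta_T(\A \oplus \overline{\M(S)})$. By \eqref{tamed} and Lemma
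\ref{opposite},
\begin{equation} \label{normal}
\cl{\A} = \cl{\M(S)} + a(\zeta(\A,s)) \quad \text{in } \cK^*(M).
\end{equation}
We therefore define
\begin{equation} \label{defq}
q(\A,s) = c(S) + a(\zeta(\A,s)) \in \cK^*_{stan}(M).
\end{equation}
This is natural under pullback and additive under direct sums of pairs
$(\A,s)$. From \eqref{tamed} and Proposition \ref{model}(b),
\begin{equation} \label{curvature}
R(q(\A,s)) = \Ch(\A).
\end{equation}

\begin{proposition} \label{welldefined}
The class $q(\A) = q(\A,s)$ is independent of $s$. The formula
$q[\cH,\A,\omega] = q(\A) + a(\omega)$ defines a natural surjective
homomorphism $q : \cK^*(M) \to \cK^*_{stan}(M)$ that commutes with $a$ and with
the curvature maps.
\end{proposition}
\begin{proof}
The zero map from $W$ to the zero Hilbert bundle is a probe, with scattering
matrix $1$. By Proposition \ref{model}(d), its class \eqref{defq} vanishes. By
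additivity, $q(\A,s)$ is unchanged if $s$ is extended by zero to a larger
space. Now let $s_0$ and $s_1$ be probes, defined on $W_0$ and $W_1$. Then
$((1-t)s_0, ts_1)$, defined on $W_0 \oplus W_1$, is a probe for the pullback of
$\A$ to $[0,1] \times M$. By \eqref{curvature}, the curvature of the resulting
class has no $dt$ component. So \eqref{homotopy} gives
$q(\A,s_0) = q(\A,s_1)$.

Relation (R1) is respected by additivity. If $D$ is invertible then we can take
$W = 0$, which gives $q(\A) = a(\eta(\A,\infty))$. This is (R2). For (R3),
apply \eqref{homotopy} to $q(\B)$, with $\B$ as in \eqref{cylinder}. The result
is $q(\A') - q(\A) = -a(\eta(\A,\A'))$.

Thus $q$ is a natural homomorphism. It commutes with $a$ by definition and with
curvature by \eqref{curvature}. Using the probe $j$, we see that
$I(q(\M(S))) = I(c(S))$. Hence $q$ is onto, by (S1) and Proposition
\ref{model}(c).
\end{proof}

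\subsection{Proof of Theorem \ref{main} in even degree} \label{evenproof}

By Lemma \ref{opposite}, the relations of $\cK^0_{stan}(M)$ hold in $\cK^0(M)$.
So regarding connections as superconnections defines a homomorphism
$r : \cK^0_{stan}(M) \to \cK^0(M)$. By (R3), $r(c(S)) = \cl{\M(S)}$. Comparing
\eqref{normal} with \eqref{defq} shows that $r \circ q$ is the identity. As $q$
is onto, it is an isomorphism with inverse $r$. \qed

\section{The odd case} \label{odd}

In Subsections \ref{circle} and \ref{circlech} we prove Proposition \ref{model}
in odd degree, so that Proposition \ref{welldefined} applies. In Subsection
\ref{oddproof} we show that $q$ is injective. Throughout, $W = \C^N$.

\subsection{The circle family} \label{circle}

Given $S : M \to U(N)$, let the fiber of $\cH_S$ consist of the locally
square-integrable functions $f : \R \to W$ with $f(\tau+1) = -Sf(\tau)$, with
the inner product of $L^2([0,1];W)$. Put $D_S = -i\partial_\tau$. Locally on
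$M$ we can write $-S = e^{iL}$, with $L$ smooth and Hermitian. Multiplication
by $e^{i\tau L}$ identifies $L^2(\R/\Z;W)$ with the fiber and turns $D_S$ into
$-i\partial_\tau + L$. The transition functions are multiplications by smooth
periodic matrix functions, so they are smooth maps to $op^0$. Thus $\cH_S$ is a
Hilbert bundle, with $D_0 = -i\partial_\tau$, and $D_S$ is a smooth family in
$\cP$.

Fix a smooth real function $\rho$ on $[0,1]$ that equals $\frac12$ near $0$ and
is supported in $[0,\frac12)$. Fix a real $\phi \in C_c^\infty(0,1)$ with
integral $\sqrt2$. For $\tau \in [0,1]$, put
\[
B(\tau) = \rho(\tau)\, S^{-1}dS + \rho(1-\tau)\, S\, d(S^{-1}),
\qquad (jx)(\tau) = \phi(\tau) x.
\]
The form $B$ is independent of $\tau$ near each endpoint, and
$d + B(1) = S \circ (d + B(0)) \circ S^{-1}$. Hence $d + B$ is a connection on
$\cH_S$, with connection forms in $op^0$. Put $\M(S) = D_S + d + B$.

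If $D_S f = jx$ then $f(\tau) = f(0) + ix \int_0^\tau \phi$. It follows that
$j^*f = \sqrt2 f(0) + ix$ and
\[
x + ij^*f = i\sqrt2\, f(0), \qquad
x - ij^*f = -i\sqrt2\, f(1) = i\sqrt2\, Sf(0).
\]
In particular, $x = j^*f = 0$ forces $f = 0$. So $j$ is a probe with scattering
matrix $S$, which is Proposition \ref{model}(a).

The reflection $\tau \mapsto 1 - \tau$ gives an isomorphism
\begin{equation} \label{reflection}
\M(S^{-1}) \cong \overline{\M(S)}.
\end{equation}
For $S = 1$ the operator $D_S$ acts on antiperiodic functions and is
invertible. By \eqref{reflection}, $\eta(\M(1),\infty) = 0$.

\subsection{Chern character of the circle family} \label{circlech}

The next lemma is an elementary case of the local families index theorem of
\cite{BF}. We prove it directly.

\begin{lemma} \label{weyl}
The forms $\Ch(\M(S))$ and $\Ch(S)$ are cohomologous.
\end{lemma}
\begin{proof}
The forms $\Ch(\M(S)_u)$, $u > 0$, are restrictions of the closed form
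$\Ch(du \wedge \partial_u + \M(S)_u)$, so they have the same periods. It
suffices to show that they converge uniformly to $\Ch(S)$ as $u \to 0$. With
$F = dB + B^2$ and $B' = \partial_\tau B$, we have
\[
\M(S)_u^2 = u^2 D_S^2 + iuB'\sigma + F.
\]
Write $h_t = e^{-tu^2D_S^2}$. We claim that for smooth matrix functions $b_l$
with $b_l(\tau+1) = Sb_l(\tau)S^{-1}$, and for $t_l \ge 0$ with
$\sum_l t_l = 1$,
\begin{equation} \label{leading}
\Tr(h_{t_0} b_1 h_{t_1} \cdots b_n h_{t_n}) =
\frac{1}{2\sqrt{\pi}\,u} \int_0^1 \tr(b_1 \cdots b_n)\, d\tau + O(1),
\end{equation}
uniformly in the $t_l$. Indeed, $h_t$ is convolution on $\R$ with a Gaussian of
variance $2tu^2$, so $\|[h_t,b_l]\| = O(u)$. Some $t_k$ is at least $1/(n+1)$,
and then $h_{t_k}$ has trace norm $O(1/u)$. We can therefore move the other
heat operators next to $h_{t_k}$, at a cost of $O(1)$. Their product is $h_1$,
whose kernel on the diagonal is
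$(2\sqrt{\pi}\,u)^{-1} \sum_{l \in \Z} e^{-l^2/4u^2} (-S)^l$. This proves
\eqref{leading}.

In the Duhamel series \eqref{series} for $e^{-\M(S)_u^2}$, only the terms with
an odd number of factors $iuB'\sigma$ contribute to $\Str$. By \eqref{leading},
only those with exactly one such factor survive as $u \to 0$, and
\[
\lim_{u \to 0} \Ch(\M(S)_u) =
\frac{-i}{2\sqrt{\pi}} \int_0^1 \tr \left( B' e^{-F} \right) d\tau.
\]
On $[0,\frac12]$ we have $B = t\theta$ and $F = -t(1-t)\theta^2$, where
$t = \rho(\tau)$ runs from $\frac12$ to $0$. This contributes $\frac12 \Ch(S)$,
by \eqref{oddch}. In the same way, $[\frac12,1]$ contributes
$-\frac12 \Ch(S^{-1}) = \frac12 \Ch(S)$.
\end{proof}

We now define $c(S)$. Let $g$ be the identity map of $U(N)$ and let $\iota$
denote inversion. By Lemma \ref{weyl}, there is an even form $\beta_N$ on
$U(N)$ with
\[
d\beta_N = \Ch(\M(g)) - \Ch(g).
\]
By \eqref{reflection}, $\iota^*$ negates the right-hand side. Replacing
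$\beta_N$ by $\frac12(\beta_N - \iota^*\beta_N)$, we can assume that
$\iota^*\beta_N = -\beta_N$. Put
\[
c(S) = [S] + a(S^*\beta_N).
\]
This is natural in $M$, and (S2) gives parts (b) and (c) of Proposition
\ref{model}. The degree zero part of $\beta_N$ vanishes at $1$, so $c(1) = 0$.
This completes (d).

It remains to see that $c$ is additive. On $U(N) \times U(N')$, the form
$\beta_{N+N'} - \beta_N - \beta_{N'}$ is even, closed and negated by $\iota^*$.
But inversion acts trivially on the even cohomology of a compact connected Lie
group, as one sees from bi-invariant representatives. So this form is exact,
and $c(S \oplus S') = c(S) + c(S')$. This proves Proposition \ref{model} in odd
degree.

\subsection{Proof of Theorem \ref{main} in odd degree} \label{oddproof}

By Proposition \ref{welldefined}, we only need to show that $q$ is injective.
Suppose that $q(z) = 0$. By (R1), Lemma \ref{opposite} and \eqref{normal},
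there is some $S$ with $z \equiv \cl{\M(S)}$ modulo $\Image(a)$. Then
$I[S] = I(q(z)) = 0$. As $\cl{\M(1)} = 0$, we can add an identity block to $S$
and assume that $S$ is smoothly homotopic to $1$. Subdivide the homotopy into
maps $S = S_0, S_1, \ldots, S_n = 1$ with $\|S_k - S_{k+1}\| < 2$. Each
$S_k + S_{k+1}$ is invertible, so Lemma \ref{coupling} and \eqref{tamed} give
$\cl{\M(S_k)} \equiv \cl{\M(S_{k+1})}$ modulo $\Image(a)$. Hence
$z = a(\omega)$ for some $\omega$.

By (S3), $\omega$ is an integer combination of forms
$\sqrt{\pi} \tr e^{-\nabla^2}$. Regard such a $\nabla$ as a superconnection on
an ungraded bundle. It has the two tamings $\pm 1$, and
\[
\eta_{\pm 1}(\nabla) = \pm \int_0^\infty e^{-t^2} dt \; \tr e^{-\nabla^2}
= \pm \frac{\sqrt{\pi}}{2} \tr e^{-\nabla^2}.
\]
By \eqref{tamed}, $a$ sends both of these forms to $\cl{\nabla}$. So
$a(\sqrt{\pi} \tr e^{-\nabla^2}) = 0$ in $\cK^1(M)$, and $z = 0$. \qed

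\begin{remark} \label{real}
One can instead restrict to unitary superconnections, and to forms that are
real once the factors of $2\pi i$ are restored. The models are unitary, the
tamings are self-adjoint and $\beta_N$ can be chosen real in this sense, so the
same proof applies.
\end{remark}

\appendix

\section{Heat operators}

In this appendix we prove Proposition \ref{basic}. The statements are those of
\cite[Sections 2 and 3]{GL}, where they are derived using parametrices and
contour integrals.

\begin{proof}[Proof of Proposition \ref{basic}]
(1). An odd self-adjoint operator $P$ lies in $\cP$ if and only if
$\Dom(P^k) = H^k$ for all $k \ge 0$. Indeed, $P \in op^1$ gives
$H^k \subset \Dom(P^k)$, and $|P|^{-1} \in op^{-1}$ gives
$\Dom(P^k) = |P|^{-k}H \subset H^k$. The converse follows from the closed graph
theorem and duality. Since $H^1 \subset H$ is compact, this proves the first
assertion. Next, $P + T$ is self-adjoint on $H^1$. If $\Dom((P+T)^k) = H^k$ for
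some $k \ge 1$ then, as $T$ preserves $H^k$,
\[
\Dom((P+T)^{k+1}) = \{ v \in H^k : Pv \in H^k \} = H^{k+1}.
\]
By induction, $P + T \in \cP$.

(2). We work in a trivialization over a compact coordinate box. Write
$\A = d + A$ and $F = \A^2 = D^2 + Y$, where $Y$ has positive form degree.
Since $D + i : H^k \to H^{k-1}$ is a smooth family of isomorphisms, the norms
$\|(D+i)^k v\|$ are uniformly equivalent to the norm of $H^k$. Hence
$e^{-tD^2}$ is bounded in $op^0$, uniformly for $t \ge 0$. By the min-max
principle, $\Tr e^{-tD^2}$ is uniformly bounded for $t \ge \delta > 0$. It
follows that for $t \ge \delta$, the operator $e^{-tD^2} : H^k \to H^l$ is
uniformly bounded in trace norm, for all $k$ and $l$. We refer to these trace
norms as the \emph{smoothing norms}.

By definition,
\begin{equation} \label{series}
e^{-tF} = \sum_{n=0}^{\dim M} (-t)^n \int_{\Delta_n}
e^{-tt_0D^2} Y e^{-tt_1D^2} \cdots Y e^{-tt_nD^2},
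\end{equation}
where $\Delta_n$ is the simplex $\{t_l \ge 0, \sum_l t_l = 1\}$. This is
bounded in some $op^k$ for $t \in [0,1]$. As some $t_l$ is at least $1/(n+1)$,
it is bounded in the smoothing norms for $t \in [\delta,1]$. On $H^\infty$ it
satisfies $\partial_t e^{-tF} = -Fe^{-tF} = -e^{-tF}F$. For points $m$ and $m'$
of the box, differentiating $e^{-t'F(m')} e^{-(t-t')F(m)}$ in $t'$ gives
\begin{equation} \label{duhamel}
e^{-tF(m')} - e^{-tF(m)} =
\int_0^t e^{-t'F(m')} \left( F(m) - F(m') \right) e^{-(t-t')F(m)} \, dt'.
\end{equation}

Consider integrals
$\int_{\Delta_n} e^{-t_0F} X_1 e^{-t_1F} \cdots X_n e^{-t_nF}$, where the $X_l$
are smooth families of finite order. Again some $t_l$ is at least $1/(n+1)$. So
each smoothing norm of such an integral is bounded by a product of seminorms of
the $X_l$, even if the exponentials are evaluated at different points of the
box. Applying \eqref{duhamel} once shows that these integrals are Lipschitz in
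$m$. Applying it again shows that they are differentiable, and that their
derivatives are finite sums of integrals of the same type. Hence $e^{-F}$ is
smooth in all of the smoothing norms. By \eqref{duhamel} and the Bianchi
identity $dF = -[A,F]$,
\[
d e^{-F} = \int_0^1 e^{-tF} [A,F] e^{-(1-t)F} \, dt = -[A,e^{-F}].
\]
The supertrace of the last expression vanishes. So $\Ch(\A)$ is smooth and
closed.

Applying this to $\B$ in \eqref{cylinder}, Stokes' theorem gives the assertions
about $\eta(\A,\A')$. Finally, suppose that $D$ is invertible, so that
$D^2 \ge \lambda > 0$ on $M$. For $t \ge \delta$ and $u \ge 1$, the smoothing
norms of $e^{-tu^2D^2} = e^{-t(u^2-1)D^2} e^{-tD^2}$ are
$O(e^{-\delta\lambda u^2})$. When $\A$ is replaced by $\A_u$, all other factors
in the estimates above grow at most polynomially in $u$. Thus the closed form
$\Ch(du \wedge \partial_u + \A_u)$ on $[1,\infty) \times M$ decays
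exponentially, along with its derivatives. Its integral over $[1,\infty)$ is
$-\eta(\A,\infty)$, which is therefore smooth. Stokes' theorem gives
$d\eta(\A,\infty) = \Ch(\A)$.
\end{proof}

\end{document}
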